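\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IS}{\textsc{Independent Set}\xspace}
\newcommand{\VC}{\textsc{Vertex Cover}\xspace}
\newcommand{\DS}{\textsc{Dominating Set}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{Tight Bounds for Protrusion Replacement\\ by Realizing All Equivalence Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jansen and Wulms [IPEC 2016] proved that protrusion replacement for \IS or \DS with boundary size~$t$ needs planar representatives with $\Omega(2^t/\sqrt t)$ vertices. They expected the true size to be single-exponential, whereas the upper bounds of Garnero et al.\ are triple-exponential. We determine this size up to a constant factor. It is $\Theta(2^t)$ for \IS, $\Theta(3^t)$ for \DS, and $\Theta((2r+1)^t)$ for $r$-\DS with any fixed~$r$. The upper bounds apply to every $t$-boundaried graph, and the representatives are planar graphs of bounded degree and pathwidth $t+\Oh(1)$ whose boundary lies on the outer face. The lower bounds hold even if only the planar graphs of pathwidth less than~$t$ have to be represented. If nonplanar representatives are allowed, the optimal size is the square root of the planar one, again up to a constant factor. We also characterize the equivalence classes for all these problems and determine the logarithm of their number asymptotically.
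\end{abstract}

\section{Introduction}

Many algorithms for sparse graphs begin by shrinking those parts of the input that have little contact with the rest. A part of small treewidth that is attached through few vertices is called a \emph{protrusion}. It can be exchanged for a small \emph{representative} that behaves identically in every environment, apart from a known shift in the optimum. This operation drives the meta-theorems for kernelization~\cite{BFLPST}, and the size of the representatives enters the size of the resulting kernels. Garnero et al.~\cite{GPST} bounded this size explicitly for several problems, including $r$-\DS. Their bounds are triple-exponential in the size~$t$ of the boundary. Jansen and Wulms~\cite{JW} showed that one exponential is necessary. We find the exact order of growth.

\subparagraph{Boundaried graphs and equivalence}
Graphs are finite, simple, and undirected. A \emph{$t$-boundaried graph} has a sequence $v_1,\dots,v_t$ of distinct distinguished vertices, which form its \emph{boundary}~$B$. For two such graphs, $G\oplus F$ denotes their disjoint union with corresponding boundary vertices identified and parallel edges merged. Write $\Pi(G)$ for the optimum of a problem~$\Pi$ on~$G$. Then $G$ and~$H$ are \emph{equivalent}, written $G\equiv_{\Pi,t}H$, if the difference
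\[
\Pi(G\oplus F)-\Pi(H\oplus F)
\]
is the same for all $t$-boundaried graphs~$F$. A \emph{set of representatives} contains a graph from every equivalence class. Following~\cite{JW}, its \emph{critical size} is the largest number of vertices of any of its graphs.

We study \IS, \VC, and $r$-\DS for fixed $r\ge1$. The last problem asks for a smallest vertex set that is within distance~$r$ of every vertex, so that $r=1$ gives \DS.

\subparagraph{Earlier bounds}
Jansen and Wulms encode monotone Boolean functions by planar graphs of pathwidth $t+\Oh(1)$. This gives $2^{\Omega(2^t/\sqrt t)}$ classes for both \IS and \DS. By counting small graphs, they obtain a critical size of $\Omega(2^t/\sqrt t)$ for planar representatives and $\Omega(2^{t/2}/t^{1/4})$ for unrestricted ones. They state their belief that the correct bound is single-exponential. In support, they give every class for \IS a nonplanar representative with $2^{\Oh(t)}$ vertices and treewidth $2^{\Theta(t)}$. Removing its crossings one at a time preserves a bound of the form $2^{\Oh(t)}$, but with a larger base and with no useful bound on the width. For \DS they expect at most $2^{3^t}$ classes and leave their characterization open. In later work, van Geffen et al.~\cite{GJKM} found a crossover gadget for \DS. Antipov and Kratsch~\cite{AK} used a family of classes indexed by subsets of the middle layer of the Boolean lattice to exclude polynomial boundaried kernels for that problem.

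\subparagraph{Our results}
Put $q=2$ for \IS and \VC, and $q=2r+1$ for $r$-\DS. We prove that every $t$-boundaried graph is equivalent to a planar graph with $\Oh(q^t)$ vertices, bounded degree, and pathwidth $t+\Oh(1)$ (Theorem~\ref{thm:upper}). Conversely, planar representatives need $\Omega(q^t)$ vertices, even for the classes that contain a planar graph of pathwidth less than~$t$ (Theorem~\ref{thm:main}). The bound $\Oh(q^t)$ can also be achieved while keeping a given host graph planar (Corollary~\ref{cor:host}). For unrestricted representatives the optimal critical size is $\Theta(q^{t/2})$ (Theorem~\ref{thm:general}). The table compares the critical sizes.

\begin{center}
\begin{tabular}{lccc}
\hline
 & planar, \cite{JW} & planar, here & unrestricted, here\\
\hline
\IS & $\Omega(2^t/\sqrt t)$ & $\Theta(2^t)$ & $\Theta(2^{t/2})$\\
\DS & $\Omega(2^t/\sqrt t)$ & $\Theta(3^t)$ & $\Theta(3^{t/2})$\\
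$r$-\DS & -- & $\Theta((2r+1)^t)$ & $\Theta((2r+1)^{t/2})$\\
\hline
\end{tabular}
\end{center}

These bounds rest on a description of the equivalence classes. Call an integer function on $\{0,\dots,q-1\}^t$ a \emph{table} if, in each single variable, it is nondecreasing and varies by at most one. We show that the classes correspond exactly to the tables modulo additive constants, and that there are $2^{(1+o(1))q^{t-1}}$ of them. This answers both questions of~\cite{JW} about the classes of \DS. The $q$ states per vertex are the usual ones from dynamic programming~\cite{BL,GPST}; what has to be shown is that every table occurs. For $q=2$ the description is that of~\cite{JW}, and the functions involved are known in combinatorics as rank functions on the Boolean lattice. Kahn and Lawrenz~\cite{KL} found the asymptotics of the logarithm of their number, and Galvin~\cite{Galvin} showed that the number itself is $(2e+o(1))2^{2^{t-1}}$.

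The main construction spends a constant number of vertices per table entry. A similar bound is known for planar Boolean circuits, where $\Theta(2^n)$ gates are necessary and sufficient for the hardest functions of $n$ variables~\cite{McColl,MP}. A direct simulation of such circuits meets an obstacle. In an unweighted graph, a solution can falsify the signal on a wire at a cost of one vertex, while the entries of a table may differ by as much as~$t$. We therefore reach the desired table in steps that lower each entry by at most one, so that falsifying a signal never pays. A step costs $\Oh(t)$ vertices and treats a whole Hamming ball of radius one, an idea borrowed from Lupanov's method of formula synthesis~\cite{Lupanov}. To keep the number of steps small, we first make the table correct on a sparse covering code. After that, every entry is within two of its target.

\subparagraph{Organization}
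Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:char} associates a table to each boundaried graph, Section~\ref{sec:realize} realizes every table by a planar graph, and Section~\ref{sec:count} counts the tables. Section~\ref{sec:small} contains the efficient planar construction, from which the tight bounds follow in Section~\ref{sec:tight}. Nonplanar representatives are treated in Section~\ref{sec:general}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\one[P]$ is $1$ if $P$ holds and $0$ otherwise. Logarithms have base two. For functions $f$ and~$g$, the notation $f\doteq g$ means that $f-g$ is constant.

The independence number and the vertex cover number of $G\oplus F$ sum to $|V(G)|+|V(F)|-t$, so these two problems have the same equivalence relation. From now on $\Pi$ is either \VC, for which we set $r=1$ and $q=2$, or $r$-\DS, for which $q=2r+1$. Implicit constants depend only on~$r$, and asymptotic statements concern large~$t$.

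\subparagraph{States and tables}
Let $Q=\{0,\dots,q-1\}$. For $x,y\in Q^t$ put
\[
d(x,y)=|\{i: x_i>y_i\}|,\qquad \zeta(x)=|\{i:x_i=0\}|,\qquad \bar x=(-x)\bmod q .
\]
The function $d$ satisfies the triangle inequality, and $d(x,y)+d(y,x)$ is the Hamming distance between $x$ and~$y$. Negation modulo~$q$ fixes $0$ and reverses the order of the other states. Checking one coordinate at a time therefore gives
\begin{equation}\label{eq:dual}
d(\bar x,\bar y)+\zeta(x)=d(y,x)+\zeta(y).
\end{equation}

\begin{definition}
A function $f\colon Q^t\to\Z$ is a \emph{table} if $f(x)\le f(y)+d(x,y)$ for all $x,y\in Q^t$.
\end{definition}

A \emph{line} consists of $q$ points that agree in all but one coordinate. A function is a table if and only if on every line it is nondecreasing and varies by at most one. Every table satisfies
\begin{equation}\label{eq:closed}
\min_y\bigl(f(y)+d(x,y)\bigr)=f(x).
\end{equation}
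For an arbitrary integer function~$f$, the left-hand side of~\eqref{eq:closed} is a table by the triangle inequality.

The \emph{ball} around $a\in Q^n$ consists of the points at Hamming distance at most one from~$a$. We use a standard covering code.

\begin{proposition}\label{prop:code}
For each $n\ge1$ there is a set $C_n\subseteq Q^n$ with $|C_n|\le q^{n+1}/n$ such that the balls around its points cover~$Q^n$.
\end{proposition}
\begin{proof}
Let $m=\lfloor\log_q n\rfloor$, and choose $h_1,\dots,h_n\in\Z_q^m$ so that every group element occurs. Let $C_n$ be the kernel of the surjective homomorphism $x\mapsto\sum_i x_ih_i$. It has $q^{n-m}\le q^{n+1}/n$ elements. If $x$ has image~$s$, choose $i$ with $h_i=-s$. Adding one to~$x_i$ modulo~$q$ gives a point of~$C_n$.
\end{proof}

\subparagraph{Graphs}
A boundaried graph is a \emph{disc graph} if it has a drawing without crossings in a closed disc that meets the rim exactly in $v_1,\dots,v_t$, in this cyclic order. For $S\subseteq B$, let $s_H(S)$ be the maximum size of an independent set of~$H$ whose boundary vertices all lie in~$S$. We need two results of Jansen and Wulms, combined as follows.

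\begin{proposition}[{\cite[Lemma 13 and Proposition 20]{JW}}]\label{prop:JW}
Let $g\colon 2^B\to\Z$ satisfy $g(S)\le g(S\cup\{v\})\le g(S)+1$ for all $S\subseteq B$ and $v\in B$. Then there is a disc graph~$H$ with boundary~$B$ and $s_H\doteq g$.
\end{proposition}
\begin{proof}
The cited lemma provides a possibly nonplanar graph~$H$ with $s_H\doteq g$. Draw it with straight edges in general position, with $B$ on a circle and all other vertices inside. Replace each crossing by the gadget of Garey, Johnson, and Stockmeyer~\cite{GJS}. By parts 1 and~3 of the cited proposition, each replacement increases every value of~$s_H$ by exactly nine.
\end{proof}

\section{Characterizing equivalence classes by tables}\label{sec:char}

We measure the behavior of a boundaried graph by attaching paths to its boundary.

\begin{definition}\label{def:cost}
For $x\in Q^t$, the \emph{indicator graph}~$I_x$ is obtained from $t$ isolated boundary vertices by attaching to each~$v_i$ a pendant path with $r+x_i$ new vertices. The \emph{cost function} of a $t$-boundaried graph~$G$ is $c_G(x)=\Pi(G\oplus I_x)-t$.
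\end{definition}

\begin{lemma}\label{lem:table}
Every cost function is a table.
\end{lemma}
\begin{proof}
Shortening a pendant path does not increase the optimum, since a leaf in a solution can be exchanged for its neighbor. Lengthening the path by at most $q-1$ vertices increases the optimum by at most one, since a single vertex covers or dominates the new part. This is the condition on lines.
\end{proof}

To work inside~$G$, we define when a set $D\subseteq V(G)$ is \emph{$x$-feasible}. For \VC, this means that $D\cup\{v_i:x_i=0\}$ is a vertex cover. For $r$-\DS, put
\[
\delta(u)=\min\Bigl\{\dist_G(u,D),\ \min_{i}\bigl(x_i+\dist_G(u,v_i)\bigr)\Bigr\}.
\]
Then $D$ is $x$-feasible if $\delta(u)\le r$ for all vertices~$u$, and $\delta(v_i)\le q-x_i$ for all~$i$. Thus a state $x_i\le r$ offers an outside dominator at distance~$x_i$ from~$v_i$, and a state $x_i>r$ demands a dominator within distance $q-x_i$.

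\begin{proposition}\label{prop:feasible}
The value $c_G(x)$ is the minimum size of an $x$-feasible set.
\end{proposition}
\begin{proof}
Let $z_i$ be the vertex at distance~$x_i$ from~$v_i$ on the $i$-th path of~$I_x$, so $z_i=v_i$ if $x_i=0$. To deal with the end of that path, any solution for $G\oplus I_x$ contains~$z_i$ or a vertex beyond it. That vertex can be moved to~$z_i$, and any other new vertex of the path in the solution can then be exchanged for~$v_i$. So some optimal solution consists of $z_1,\dots,z_t$ and a set $D\subseteq V(G)$.

It remains to see that such a set is a solution exactly when $D$ is $x$-feasible. For \VC this is immediate. For $r$-\DS, the distance from $u\in V(G)$ to the set is~$\delta(u)$. The new vertices of the $i$-th path that $z_i$ does not dominate are those at distance $1,\dots,x_i-r-1$ from~$v_i$. If there are any, they are all dominated precisely when $\delta(v_i)\le q-x_i$. If there are none, this inequality already follows from $\delta(v_i)\le r$.
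\end{proof}

The next lemma describes gluing along all or part of the boundary. For \VC its first part is a form of \cite[Lemma~4]{JW}.

\begin{lemma}\label{lem:glue}
For $t$-boundaried graphs $G$ and~$H$,
\[
\Pi(G\oplus H)=\min_{y}\bigl(c_G(y)+c_H(\bar y)+\zeta(y)\bigr).
\]
More generally, suppose that $G$ has boundary $(W,R)$, that $H$ has boundary $(W,S)$, and that they share only the vertices of~$W$. Their union~$J$, with boundary $(R,S)$, satisfies
\[
c_J(z,x)=\min_y\bigl(c_G(y,z)+c_H(\bar y,x)+\zeta(y)\bigr).
\]
\end{lemma}
\begin{proof}
The second formula follows from the first by attaching the paths of~$I_z$ to~$R$ and those of~$I_x$ to~$S$. For \VC, the first formula follows from Proposition~\ref{prop:feasible} by letting the zeros of $y=\bar y$ mark the boundary vertices in the cover. We treat $r$-\DS.

\textbf{($\le$)} Let $D_G$ be $y$-feasible in~$G$, let $D_H$ be $\bar y$-feasible in~$H$, and put $D=D_G\cup D_H\cup\{v_i:y_i=0\}$. Let $m_i=\min(y_i,\bar y_i)\le r$. We show by induction on~$m_i$ that $\dist(v_i,D)\le m_i$ in $G\oplus H$. This is clear if $m_i=0$. Otherwise assume by symmetry that $y_i=q-m_i$. By feasibility, either $D_G$ is within distance~$m_i$ of~$v_i$, or $y_j+\dist_G(v_i,v_j)\le m_i$ for some~$j$. In the second case $j\ne i$ and $m_j=y_j<m_i$, so the induction hypothesis for~$v_j$ gives the claim. Every dominator offered by $y$ or~$\bar y$ is therefore present in~$D$, and $D$ is a solution.

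\textbf{($\ge$)} Let $D$ be an optimal solution and let $\ell(u)=\dist(u,D)$ in $G\oplus H$. Assign each edge to one of the graphs $G,H$ that contains it. For each $u\notin D$, choose a \emph{parent edge} to a neighbor on which $\ell$ is smaller. Set $y_i=q-\ell(v_i)$ if $v_i$ has a parent edge assigned to~$G$, and $y_i=\ell(v_i)$ otherwise.

Starting at any $u\in V(G)$, follow parent edges as long as they are assigned to~$G$. The walk ends in $D_G=(D\cap V(G))\setminus B$, or at a vertex~$v_j$ with $y_j=\ell(v_j)$. Hence $\delta(u)\le\ell(u)$ for the set~$D_G$ and the state~$y$, which shows that $D_G$ is $y$-feasible. Symmetrically, $D_H=(D\cap V(H))\setminus B$ is $\bar y$-feasible. Finally, $|D|=|D_G|+|D_H|+\zeta(y)$.
\end{proof}

\begin{theorem}\label{thm:char}
Two $t$-boundaried graphs $G$ and~$H$ are equivalent if and only if $c_G\doteq c_H$.
\end{theorem}
\begin{proof}
Equivalence implies $c_G\doteq c_H$ by Definition~\ref{def:cost}. The converse follows by applying Lemma~\ref{lem:glue} to $G\oplus F$ and $H\oplus F$.
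\end{proof}

\section{Defining planar graphs with a given table}\label{sec:realize}

We now show that every table is the cost function of a disc graph, up to a constant. The size of this graph does not matter, because our efficient constructions use it only for boundaries of constant size.

For $r$-\DS, to \emph{exempt} a non-boundary vertex means to attach to it a pendant path with $2r$ new vertices. An indicator graph does the same to a vertex in state~$r$. So if $G'$ arises from~$G$ by exempting $e$ vertices, Proposition~\ref{prop:feasible} shows that $c_{G'}(x)-e$ is the minimum size of a set $D\subseteq V(G)$ that meets the feasibility conditions at all non-exempt vertices. We use feasibility in this sense when there are exempt vertices, and ignore their paths.

\begin{lemma}\label{lem:realize}
For every table $f\colon Q^t\to\Z$ there is a disc graph~$G$ with $c_G\doteq f$.
\end{lemma}
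\begin{proof}
For \VC, identify $x$ with the set $S=\{v_i:x_i=1\}$. Taking complements in Proposition~\ref{prop:feasible} gives $c_G(x)=|V(G)|-s_G(S)-(t-|S|)$. So it suffices to apply Proposition~\ref{prop:JW} to $g(S)=|S|-f(x)$.

For $r$-\DS, take vertices $a_{i,j}$ for $i\in[t]$ and $j\in[q]$, in lexicographic order. For $y\in Q^t$ let $S_y=\{a_{i,q-y_i}:i\in[t]\}$, and define
\[
g(S)=\max_y\bigl(-f(y)-|S_y\setminus S|\bigr).
\]
Adding an element to~$S$ increases $g$ by zero or one. Moreover $g(S_x)=-f(x)$, because $|S_y\setminus S_x|\ge d(x,y)$ and $f$ is a table. Let $H$ be the disc graph with boundary $(a_{i,j})$ that Proposition~\ref{prop:JW} gives for~$g$. Call a vertex cover of~$H$ a \emph{$y$-cover} if it contains all boundary vertices outside~$S_y$. The minimum size of a $y$-cover is $|V(H)|-s_H(S_y)=f(y)+\kappa$ for a constant~$\kappa$.

Build $G$ from~$H$ as follows.
\begin{enumerate}
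\item For each $i\in[t]$ add a path $p_{i,0},p_{i,1},\dots,p_{i,q}$. The boundary of~$G$ consists of the vertices $v_i=p_{i,0}$.
\item Add the edges $p_{i,j}a_{i,j}$ for $j\in[q]$. Subdivide each of these edges, and each edge of~$H$, into a path of length~$2r$. Call these paths \emph{links}.
\item Exempt all vertices except the midpoints of the links and the vertices $p_{i,0},\dots,p_{i,r+1}$.
\end{enumerate}
The new paths can be drawn next to each other along the rim of the disc of~$H$, so $G$ is a disc graph. We show that the minimum size of an $x$-feasible set is $f(x)+\kappa+t$.

\textbf{($\le$)} Take a minimum $x$-cover and add $p_{i,q-x_i}$ for every~$i$. This set contains an end of each link, so it dominates the midpoints. It also ensures $\delta(v_i)\le q-x_i$. Consider $p_{i,m}$ with $m\le r+1$. Either $x_i+m\le r$, or $m$ differs from $q-x_i$ by at most~$r$. In both cases $\delta(p_{i,m})\le r$.

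\textbf{($\ge$)} Let $D$ be $x$-feasible. Move each vertex of~$D$ that is interior to a link to the nearer end of that link, preferring an end~$p_{i,j}$ in case of a tie. The midpoint stays dominated, and each other non-exempt vertex that was within distance~$r$ of the moved vertex is now closer to it. So $D$ stays feasible. To dominate the midpoints, it must now contain an end of every link.

The $i$-th path has distance at least~$2r$ from $V(H)$ and from the other paths. As $\delta(p_{i,r+1})\le r$, the set~$D$ contains some $p_{i,j}$ with $j\ge1$. Let $j_i$ be the least such~$j$, and put $y_i=q-j_i$. We claim that $y_i\ge x_i$ whenever $v_i\notin D$. If $x_i>r$, this follows from $\delta(v_i)\le q-x_i$. If $x_i\le r$, the non-exempt vertex $p_{i,r+1-x_i}$ is out of reach of the dominator offered at~$v_i$, and again $j_i\le q-x_i$. Consequently $D$ contains at least $d(x,y)$ boundary vertices of~$G$.

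Remove these boundary vertices and the $t$ vertices $p_{i,j_i}$ from~$D$, and replace every remaining $p_{i,j}$ by~$a_{i,j}$. The result is a $y$-cover. Therefore
\[
|D|\ge f(y)+\kappa+t+d(x,y)\ge f(x)+\kappa+t.\qedhere
\]
\end{proof}

Together with Lemma~\ref{lem:table} and Theorem~\ref{thm:char}, this completes the characterization.

\begin{corollary}\label{cor:bijection}
The map $G\mapsto c_G-c_G(0,\dots,0)$ induces a bijection between the classes of $\equiv_{\Pi,t}$ and the tables on~$Q^t$ that vanish at $(0,\dots,0)$.
\end{corollary}

\section{Counting tables}\label{sec:count}

Only the lower bound of the next theorem is needed later. The upper bound uses the method of Kleitman and Winston~\cite{KW}.

\begin{theorem}\label{thm:count}
The number $N(t)$ of classes of $\equiv_{\Pi,t}$ satisfies
\[
q^{t-1}\le\log N(t)\le\Bigl(1+\Oh\bigl(\sqrt{(\log t)/t}\,\bigr)\Bigr)q^{t-1}.
\]
\end{theorem}
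\begin{proof}
We count the tables with $f(0,\dots,0)=0$.

\textbf{(Lower bound)} Write $\|x\|=\sum_i x_i$. The set $P=\{x:\|x\|\equiv-1 \pmod q\}$ has $q^{t-1}$ points, exactly one on each line. For $A\subseteq P$ define $f_A(x)=\lfloor\|x\|/q\rfloor+\one[x\in A]$. On a line that misses~$A$, this function equals $\lfloor\|x\|/q\rfloor$. On a line that meets~$A$, it equals $\lfloor(\|x\|+1)/q\rfloor$. So the functions~$f_A$ are distinct tables that vanish at the origin.

\textbf{(Upper bound)} All values lie in $\{0,\dots,t\}$, so there are $2^{\Oh(q^t(\log t)/t)}$ possible restrictions to the code~$C_t$. Fix one, and let $\mathcal T$ be the family of tables that extend it. If $x$ is in the ball around $a\in C_t$, then $f(a)-d(a,x)\le f(x)\le f(a)+d(x,a)$. Hence at each point the members of~$\mathcal T$ take at most two values, which are consecutive. Let $U$ be the set of points where two values occur. Call these values \emph{low} and \emph{high}, and denote the low value by~$\ell(x)$.

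Suppose that $x,y\in U$ lie on a line, with $x$ before~$y$. Then $f(x)\le f(y)\le f(x)+1$ for all $f\in\mathcal T$, so $\ell(y)-\ell(x)\in\{0,1\}$. If the difference is~$0$, a high value at~$x$ forces a high value at~$y$. If it is~$1$, a high value at~$y$ forces a high value at~$x$. There are $q^{t-1}$ lines in each direction, so $U$ contains at least $t(|U|-q^{t-1})$ such pairs.

Put $\varepsilon=\sqrt{(\log t)/t}$. As long as $|U|>(1+\varepsilon)q^{t-1}$, there is thus a point of~$U$ at which a high value forces at least $\varepsilon t/2$ others. Choose one by a fixed rule, branch on its value, and update $\mathcal T$ and~$U$ in both branches. Any sequence of branchings has length at most~$q^t$ and contains at most $K=2q^t/(\varepsilon t)$ high outcomes. The number of leaves is therefore at most
\[
\sum_{j\le K}\binom{q^t}{j}\le (eq^t/K)^K=2^{\Oh(\varepsilon q^t)}.
\]
At most $2^{(1+\varepsilon)q^{t-1}}$ tables remain at each leaf. Multiplying the three estimates gives the bound.
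\end{proof}

\section{Defining small planar graphs with a given table}\label{sec:small}

We build a representative by attaching gadgets of constant size to the boundary, one after another. A gadget has \emph{input} and \emph{output} vertices. To \emph{attach} it, identify its inputs with consecutive boundary vertices and let its outputs take their place in the boundary. The next lemma provides a gadget for any local rule~$\gamma$.

\begin{lemma}\label{lem:gadget}
Let $a,b\ge1$ and let $\gamma\colon Q^b\times Q^a\to\Z\cup\{\infty\}$ be finite somewhere. There is a gadget with $a$ inputs and $b$ outputs such that attaching it to any boundaried graph~$G$ gives a graph~$G'$ with
\[
c_{G'}(x,z)\doteq\min_{x',y}\bigl(d(x,x')+\gamma(x',y)+c_G(y,z)\bigr).
\]
Here $z$ is the state of the untouched boundary vertices. If $G$ is a disc graph, then so is~$G'$.
\end{lemma}
\begin{proof}
Define the integer function $\tilde\gamma(x,w)=\min_{x',y}\bigl(d(x,x')+\gamma(x',y)+d(y,w)\bigr)$. By the triangle inequality,
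\[
\tilde\gamma(x,w)\le\tilde\gamma(x^*,w^*)+d(x,x^*)+d(w^*,w).
\]
Together with~\eqref{eq:dual}, this shows that $h(\bar w,x)=\tilde\gamma(x,w)-\zeta(w)$ defines a table~$h$. Realize it by Lemma~\ref{lem:realize}, ordering the boundary so that the inputs appear in reverse and are followed by the outputs. With this order, the disc of the gadget and a disc of~$G$ can be joined along an arc to form a disc for~$G'$. Lemma~\ref{lem:glue} gives $c_{G'}(x,z)\doteq\min_w\bigl(c_G(w,z)+\tilde\gamma(x,w)\bigr)$. Substituting the definition of~$\tilde\gamma$ and eliminating~$w$ by~\eqref{eq:closed} yields the formula.
\end{proof}

For a table~$g$ and a set $A\subseteq Q^t$, define the table
\[
g^A(x)=\min_y\bigl(g(y)-\one[y\in A]+d(x,y)\bigr).
\]
If $A$ lies in a ball, one sweep along the boundary turns $g$ into~$g^A$.

\begin{lemma}\label{lem:sweep}
There is a finite set of gadgets, depending only on~$\Pi$, with the following property. Let $t\ge2$, let $G$ be a $t$-boundaried disc graph with $c_G\doteq g$, and let $A$ be a subset of a ball in~$Q^t$. Attaching $t$ suitable gadgets from the set gives a disc graph~$G'$ with $c_{G'}\doteq g^A$. All intermediate boundaries have at most $t+3$ vertices.
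\end{lemma}
\begin{proof}
Let $a$ be the center of the ball. Membership in~$A$ can be decided by reading $y_1,\dots,y_t$ once, with a memory that holds one of the values $\mathsf{eq},\mathsf{yes},\mathsf{no}$. The initial value is $s_0=\mathsf{eq}$. Reading $y_i=j$ changes the memory from~$s$ to
\[
\tau_i(s,j)=\begin{cases}
s&\text{if } j=a_i,\\
\mathsf{yes}&\text{if } j\ne a_i,\ s=\mathsf{eq},\text{ and }(a_1,\dots,a_{i-1},j,a_{i+1},\dots,a_t)\in A,\\
\mathsf{no}&\text{otherwise.}
\end{cases}
\]
The final value $\mathsf{yes}$ accepts, and $\mathsf{eq}$ accepts if $a\in A$. Encode the memory values by the three unit vectors $e(s)\in Q^3$, so that $d(e(s),e(s'))=\one[s\ne s']$.

For $1<i<t$, the inputs of the $i$-th gadget are three memory vertices followed by the $i$-th boundary vertex of~$G$. Its outputs are a new $i$-th boundary vertex followed by three new memory vertices. Its rule is
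\[
\gamma\bigl((j,e(\tau_i(s,j))),\,(e(s),j)\bigr)=0\quad\text{for all } s\text{ and } j,
\]
and $\gamma=\infty$ elsewhere. The first gadget has no memory inputs and uses $s=s_0$. The last gadget has no memory outputs, and its rule has value $-1$ instead of~$0$ when $\tau_t(s,j)$ accepts. The inputs of each gadget are consecutive at the time it is attached. Only finitely many rules occur, and we fix one gadget from Lemma~\ref{lem:gadget} for each.

Applying that lemma $t$ times gives
\[
c_{G'}(x)\doteq\min_{y,\,s_1,\dots,s_{t-1}}\Bigl(g(y)+d(x,y)+\sum_{i=1}^{t-1}\one[s_i\ne\tau_i(s_{i-1},y_i)]-\one[\tau_t(s_{t-1},y_t)\text{ accepts}]\Bigr).
\]
Here $e(s_i)$ is the memory input of gadget $i+1$, and the $i$-th term of the sum is the $d$-term for the memory outputs of gadget~$i$. Fix~$y$. If the values~$s_i$ follow the computation on~$y$, the last two terms contribute $-\one[y\in A]$. For any other choice the sum is at least one, so together they contribute at least zero. Their minimum is therefore $-\one[y\in A]$, as required.
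\end{proof}

We next show that a few such operations reach any target table~$f$. Given a table $g\ge f$ and a \emph{region} $R\subseteq Q^t$, to \emph{lower $g$ on~$R$} means to replace it by~$g^A$ for $A=\{x\in R: g(x)>f(x)\}$. Put $t_1=\lfloor t/2\rfloor$, $t_2=\lceil t/2\rceil$, and $C^*=C_{t_1}\times C_{t_2}$. Then $|C^*|=\Oh(q^t/t^2)$, and every point is within Hamming distance two of~$C^*$.

\begin{lemma}\label{lem:descent}
Start with the constant table $g=\max f$. First lower it on a sequence of regions that covers each point of~$C^*$ at least $t$ times. Then lower it on a sequence of regions that covers each point of~$Q^t$ at least twice. The resulting table is~$f$.
\end{lemma}
\begin{proof}
Consider one lowering. For all~$y$ we have $g(y)-\one[y\in A]\ge f(y)$, so \eqref{eq:closed} gives $g^A\ge f$. Taking $y=x$ in the definition gives $g^A(x)\le g(x)-\one[x\in A]$. Thus the excess $g-f$ stays nonnegative and never grows. It decreases at each point of the region where it is positive.

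The excess is initially at most~$t$. After the first sequence it therefore vanishes on~$C^*$. For any~$x$, choose $a\in C^*$ at Hamming distance at most two. Since both $g$ and~$f$ are tables,
\[
g(x)\le g(a)+d(x,a)=f(a)+d(x,a)\le f(x)+d(a,x)+d(x,a)\le f(x)+2 .
\]
The second sequence removes the remaining excess.
\end{proof}

\begin{theorem}\label{thm:upper}
Every $t$-boundaried graph is equivalent to a disc graph with $\Oh(q^t)$ vertices and maximum degree $\Oh(1)$. This disc graph has a path decomposition of width $t+\Oh(1)$ whose last bag is the boundary.
\end{theorem}
\begin{proof}
For $t=1$ there are finitely many classes and Lemma~\ref{lem:realize} suffices, so let $t\ge2$. Let $f$ be the cost function of the given graph. Start with $t$ disjoint copies of a fixed $1$-boundaried disc graph with constant cost function, which exists by Lemma~\ref{lem:realize}. Their union also has a constant cost function.

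In the first sequence of Lemma~\ref{lem:descent}, use each singleton $\{a\}$ with $a\in C^*$ exactly $t$ times. In the second, use the ball around each point of~$C_t$ twice. This amounts to
\[
t|C^*|+2|C_t|=\Oh(q^t/t)
\]
lowerings. Each region lies in a ball, so Lemma~\ref{lem:sweep} performs each lowering with $\Oh(t)$ new vertices. We obtain a disc graph~$G$ with $\Oh(q^t)$ vertices and $c_G\doteq f$. It lies in the desired class by Theorem~\ref{thm:char}.

The graph is a union of pieces of bounded size, namely the initial copies and the gadgets. Each vertex lies in at most two pieces, so the degree is bounded. For each piece in order, form a bag from its vertices and the current boundary, and end with a bag equal to the final boundary. A vertex that leaves the boundary is never used again, so this is a path decomposition. Its bags have $t+\Oh(1)$ vertices.
\end{proof}

By relabeling the boundary first, we can place it on the rim in any prescribed cyclic order.

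\section{Tight bounds for protrusion replacement}\label{sec:tight}

Theorem~\ref{thm:upper} shows that \emph{every} class contains a planar graph of small pathwidth. The counting argument of~\cite[Theorem~23]{JW} can therefore be applied to all classes, and it then matches the upper bound.

\begin{theorem}\label{thm:main}
The minimum critical size of a set of planar representatives for $\equiv_{\Pi,t}$ is $\Theta(q^t)$. The upper bound is attained by graphs of pathwidth $t+\Oh(1)$. The lower bound holds even if only the classes that contain a planar graph of pathwidth less than~$t$ must be represented.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. Let $k$ be a constant such that its bags for boundary size~$s$ have at most $s+k$ vertices. Apply it to each class for boundary size $t-k$, and add $k$ isolated boundary vertices to each resulting graph and to its last bag. These $t$-boundaried graphs are planar and have path decompositions with bags of size at most~$t$. The isolated vertices add the same function of the last $k$ coordinates to every cost function, so the graphs remain pairwise nonequivalent. By Theorem~\ref{thm:count} there are at least $2^{q^{t-k-1}}$ of them.

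For an absolute constant~$\beta$, there are at most $2^{\beta n}$ unlabeled planar graphs with at most $n$ vertices~\cite{BGHPS}. Each has at most $n^t$ ordered boundaries. A critical size of~$n$ therefore requires
\[
\beta n+t\log n\ge q^{t-k-1}.
\]
If $n\le q^t$, then $t\log n=\Oh(t^2)$. So $n=\Omega(q^t)$ in all cases.
\end{proof}

The graphs in this proof have their whole boundary in one bag, as the framework of~\cite{GPST} requires. Their nonequivalence is witnessed by attaching pendant paths, so the lower bound persists if equivalence is tested only in planar host graphs.

When a subgraph of a planar graph is replaced, the entire graph should remain planar. The subgraph need not occupy a disc, but the same size bound can still be achieved.

\begin{corollary}\label{cor:host}
Let $H$ and~$F$ be $t$-boundaried graphs such that $H\oplus F$ is planar. There is a graph $H'\equiv_{\Pi,t}H$ with $\Oh(q^t)$ vertices such that $H'\oplus F$ is planar.
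\end{corollary}
\begin{proof}
Group the components of $H-B$ by their neighborhood $X\subseteq B$. Those with $X=\emptyset$ only add a constant to the optimum, and we delete them. For every other~$X$ that occurs, let $H_X$ be the graph with boundary~$X$ formed by the components in its group and their edges to~$X$.

In $H\oplus F$, contract one component of each group to a vertex~$u_X$ and delete the other components. The result is planar. At most $t$ of the sets~$X$ have size one, and by planarity at most $3t$ have size two. Suppose that $m$ have size at least three. A bipartite planar graph has at most twice as many edges as vertices, so their sizes sum to at most $2(t+m)$. This gives $m\le2t$, and in total $\sum_X|X|\le13t$.

In a plane drawing, thicken the star at each~$u_X$ to a disc that has $X$ on its rim and otherwise avoids the rest of the drawing and the other discs. Replace the star by the disc graph that Theorem~\ref{thm:upper} gives for~$H_X$ with this cyclic order of~$X$. Let $H'$ consist of $H[B]$ and these disc graphs. Then $H'\oplus F$ is planar. Each replacement of a graph~$H_X$ shifts the optimum by an amount independent of its environment, so $H'\equiv_{\Pi,t}H$. As $q^s/s$ is nondecreasing for integers $s\ge1$, we have $\sum_X q^{|X|}\le (q^t/t)\sum_X|X|\le13q^t$, which bounds the size.
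\end{proof}

\section{Extending the bounds to nonplanar representatives}\label{sec:general}

Without planarity, table entries can be stored in the edges between two vertex sets. This lets us lower a table on a whole product region at once.

\begin{lemma}\label{lem:product}
Let $t\ge2$, let $Y\subseteq Q^{t_1}$ and $Z\subseteq Q^{t_2}$ be nonempty, and let $A\subseteq Y\times Z$. If $c_G\doteq g$, then there is a $t$-boundaried graph~$G'$ with $c_{G'}\doteq g^A$ and $|V(G)|+\Oh(|Y|+|Z|+t)$ vertices.
\end{lemma}
\begin{proof}
We first construct a graph~$H$ with boundary vertices $p_{i,j}$ for $i\in[t]$ and $j\in Q$. For $y\in Q^t$, let $\sigma(y)$ give state~$0$ to the vertices $p_{i,y_i}$ and state~$r$ to the others. The graph will have $\Oh(|Y|+|Z|+t)$ vertices and satisfy
\begin{equation}\label{eq:test}
c_H(\sigma(y))=\kappa-\one[y\in A]
\end{equation}
for a constant~$\kappa$. It contains a vertex~$o$ and vertex sets $W=\{w_u:u\in Y\}$ and $W'=\{w'_z:z\in Z\}$. We index the coordinates of $z\in Z$ by $t_1+1,\dots,t$.

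\textbf{(\VC)} Make $\{o\}\cup W\cup W'$ a clique and remove the edges $w_uw'_z$ with $(u,z)\in A$. Join $w_u$ to $p_{i,u_i}$ for all $i\le t_1$, and $w'_z$ to $p_{i,z_i}$ for all $i>t_1$. The value $c_H(\sigma(y))$ is the vertex cover number of the graph that remains after deleting all $p_{i,y_i}$. In that graph, the $t$ remaining boundary vertices together with~$o$ are independent. A larger independent set must consist of these $t$ vertices and a nonadjacent pair $w_u,w'_z$. Such a set is independent exactly when $(u,z)=y$. So the independence number is $t+1+\one[y\in A]$, which gives~\eqref{eq:test}.

\textbf{($r$-\DS)} Consider the following vertex sets:
\begin{itemize}
\item $W$ and $W'$;
\item $\{o,p_{i,j}\}\cup\{w_u:u_i\ne j\}$, for each $i\le t_1$ and $j\in Q$;
\item $\{o,p_{i,j}\}\cup\{w'_z:z_i\ne j\}$, for each $i>t_1$ and $j\in Q$;
\item $\{o\}\cup(W'\setminus\{w'_z\})\cup\{w_u:(u,z)\in A\}$, for each $z\in Z$.
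\end{itemize}
For each set~$M$ in this list, add a path with $r$ vertices, join its first vertex to all of~$M$, and call its last vertex~$b_M$. Exempt all non-boundary vertices except the~$b_M$. The vertices within distance~$r$ of~$b_M$ are those of its own path and those of~$M$, and a chosen path vertex can be exchanged for a member of~$M$. Up to a constant, $c_H(\sigma(y))$ is therefore the least number of vertices that, together with the $p_{i,y_i}$, meet every listed set. Three vertices $o,w_u,w'_z$ always suffice. A smaller choice must be a pair $w_u,w'_z$, and it works exactly when $(u,z)=y$ and $(u,z)\in A$. This gives~\eqref{eq:test}.

To connect $H$ to~$G$, attach a gadget from Lemma~\ref{lem:gadget} with one input and $1+q$ outputs to each boundary vertex~$v_i$ of~$G$. On input~$y_i$, its rule has value zero for the output consisting of~$y_i$ and the $i$-th block of $\overline{\sigma(y)}$, and value~$\infty$ otherwise. The resulting cost function is, up to a constant,
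\[
(x,\bar\rho)\mapsto\min_y\bigl(g(y)+d(x,y)+d(\bar\rho,\overline{\sigma(y)})\bigr).
\]
Glue $H$ to the $qt$ additional outputs to obtain~$G'$. By Lemma~\ref{lem:glue} and~\eqref{eq:dual},
\[
c_{G'}(x)\doteq\min_{y,\rho}\bigl(g(y)+d(x,y)+d(\sigma(y),\rho)+\zeta(\sigma(y))+c_H(\rho)\bigr).
\]
Here $\zeta(\sigma(y))=t$. Eliminating~$\rho$ by~\eqref{eq:closed} and using~\eqref{eq:test}, we get $c_{G'}\doteq g^A$.
\end{proof}

\begin{theorem}\label{thm:general}
The minimum critical size of a set of unrestricted representatives for $\equiv_{\Pi,t}$ is $\Theta(q^{t/2})$.
\end{theorem}
\begin{proof}
Start from the same graph as in Theorem~\ref{thm:upper}. Lower its table $t$ times on the region $C_{t_1}\times C_{t_2}$, and then twice on $Q^{t_1}\times Q^{t_2}$. This reaches any given target by Lemma~\ref{lem:descent}. By Lemma~\ref{lem:product} and Proposition~\ref{prop:code}, the number of vertices is
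\[
t\cdot\Oh(q^{t/2}/t+t)+\Oh(q^{t/2}+t)=\Oh(q^{t/2}).
\]
Conversely, up to isomorphism there are at most $n2^{\binom n2}\le2^{n^2}$ graphs with $t$ labeled boundary vertices and at most $n$ vertices. By Theorem~\ref{thm:count}, a critical size of~$n$ requires $n^2\ge q^{t-1}$.
\end{proof}

\section{Conclusion}

For \IS, \VC, and $r$-\DS, the optimal critical size is $\Theta(q^t)$ with planar representatives and $\Theta(q^{t/2})$ with unrestricted ones, where $q$ is the number of states of a boundary vertex. In both settings, counting equivalence classes thus gives the right answer up to a constant factor. In particular, the single-exponential bound expected in~\cite{JW} holds with representatives that are simultaneously planar and of pathwidth $t+\Oh(1)$.

The much larger representatives of Garnero et al.~\cite{GPST} have two properties that we do not claim. They never increase the solution-size parameter, whereas we do not control the sign of the shift in the optimum. They also keep the treewidth bound of the protrusion exactly, whereas our width may exceed~$t$ by an additive constant. We do not know whether single-exponential size is possible without that constant. The leading constants in Theorems~\ref{thm:main} and~\ref{thm:general} remain open as well.

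\end{document}
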